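\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hspace*{\fill}$\square$\par}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vv}{\vspace{0.3cm}}

\begin{document}
\title{Surfaces with as Many Nodes or Cusps\\ as Their Chern Numbers Allow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyaoka's inequality bounds the number of nodes, or of cusps, on a surface
in terms of the Chern numbers of its desingularisation. We show that simply
connected surfaces attain this bound up to an absolute additive constant,
for all Chern numbers in a sector around the line $c_1^2=c_2$. If a
fundamental group is allowed, and some congruences hold, the bound is
attained exactly. In particular, for every odd $d\geq 33$ there are surfaces
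homeomorphic to a smooth surface of degree $d$ in $\P_3$ which contract to
surfaces with at least $\frac49d(d-1)^2-232$ nodes, resp.\
$\frac14d(d-1)^2-2250$ cusps.
\end{abstract}

\tableofcontents

\section{Introduction}

A $K3$-surface can have 16 nodes, or nine cusps, but not more. In both
extreme cases it is a quotient of a complex torus, by theorems of Nikulin [N]
and Barth [B]. The two numbers are instances of a general bound. Call a
{\em configuration $A_{p-1}$} a chain of $p-1$ smooth rational $(-2)$-curves.
It contracts to a node for $p=2$ and to a cusp for $p=3$. If a smooth
projective surface of non-negative Kodaira dimension carries $\nu$ disjoint
configurations $A_{p-1}$, then
$$\Big(p-\frac1p\Big)\cdot\nu\;\leq\; c_2-\frac13c_1^2.$$
This is Miyaoka's inequality [M], see also [L]. In terms of $K^2=c_1^2$ and
$\chi=\chi({\cal O})=(c_1^2+c_2)/12$ it reads $\nu\leq M_p$, where
$$M_2=8\chi-\frac89K^2,\qquad M_3=\frac12\,(9\chi-K^2).$$
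For $K^2=0$, $\chi=2$ these numbers are $16$ and $9$. For the invariants of a
surface of degree $d$ in $\P_3$ they are $\frac49d(d-1)^2$ and
$\frac14d(d-1)^2$.

In small degree the bound is too generous. Quintics have at most 31 nodes
instead of 35 [Be], and sextics at most 65 instead of 66 [JR]. Both proofs use
the code of divisible sets of singularities, as do [N], [B] and [BR]. A
quintic can have 18 cusps [BoR], but not 20 [BRR]. In large degree the
constructions of Chmutov [C] and Labs [La] give about $\frac5{12}d^3$ nodes
and $\frac29d^3$ cusps. So one may ask whether a better inequality than
Miyaoka's holds in this range of Chern numbers, at least for simply connected
surfaces. We show here that nothing but an additive constant can be gained.

\vv
{\bf Theorem 1.} {\em Let $K^2$ and $\chi$ be positive integers.

a) If $\frac{27}5\chi\leq K^2\leq\frac{36}5\chi-360$, there is a simply
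connected surface of general type with these invariants, which carries at
least $M_2-232$ disjoint $(-2)$-curves.

b) If $\frac{39}7\chi\leq K^2\leq\frac{117}{17}\chi-4500$, there is a simply
connected surface of general type with these invariants, which carries at
least $M_3-2250$ disjoint configurations $A_2$.}

\vv
These surfaces are obtained by blowing up a bounded number of points on
minimal ones, for which $\nu=M_2-16$, resp.\ $\nu=M_3-\frac{153}2$. If simple
connectivity is not required, nothing is lost at all:

\vv
{\bf Theorem 2.} {\em Let $K^2$ and $\chi$ be positive integers.

a) If $216\,|\,K^2$, $2\,|\,\chi$ and
$\frac{27}5(\chi+4)\leq K^2\leq\frac{36}5(\chi-4)$, there is a minimal surface
of general type with these invariants and $M_2$ disjoint $(-2)$-curves.

b) If $4212\,|\,K^2$, $12\,|\,\chi$ and
$\frac{39}7\chi\leq K^2\leq\frac{117}{17}\chi$, there is a minimal surface of
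general type with these invariants and $M_3$ disjoint configurations $A_2$.}

\vv
The invariants of all surfaces of large degree in $\P_3$ lie in these sectors.

\vv
{\bf Corollary.} {\em For each $d\geq32$ there are two simply connected
surfaces with the Hodge numbers of a smooth surface $S_d\subset\P_3$ of degree
$d$, which carry at least
$$\frac49d(d-1)^2-232,\quad\mbox{resp.}\quad\frac14d(d-1)^2-2250$$
disjoint configurations $A_1$, resp.\ $A_2$. For odd $d$ they are homeomorphic
to $S_d$. If $108\,|\,d$, resp.\ $8424\,|\,d$, there is a minimal surface with
the Chern numbers of $S_d$ and exactly $\frac49d(d-1)^2$, resp.\
$\frac14d(d-1)^2$, such configurations.}

\vv
Our surfaces are not hypersurfaces, and the asymptotic number of nodes or
cusps on surfaces {\em in} $\P_3$ is not determined here. The corollary shows
that the constants $\frac49$ and $\frac14$ cannot be lowered by an argument
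which sees only the Hodge numbers and the fundamental group of the
desingularisation or, for odd $d$, its homeomorphism type.

The surfaces are abelian covers [P] of ruled surfaces. Their branch curves
were found from the ball quotients of Deligne and Mostow with weights
$\frac18(2,2,2,5,5)$ and $\frac19(2,4,4,4,4)$, see [DM] and [BHH], but
uniformisation is not used in the proofs. Varying Chern numbers by base change
is an idea of Sommese [S]. The closest earlier work known to us is by L\"u and
Xu [LX]. They use base changes of semistable fibrations to realise all
rational orbifold Chern slopes in $(1,3]$. They reach equality in Miyaoka's
inequality with singularities $18A_8+3A_2$, on a surface fibred over a curve
of genus ten. Other cases of equality are Keum's quotients of fake projective
planes [K]. For surfaces without singularities, Roulleau and Urz\'ua [RU]
proved that simply connected ones come arbitrarily close to the ratio
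$c_1^2/c_2=3$.

Our construction has two particular features. The base change needs so little
ramification that the base can stay elliptic, or even rational at a bounded
cost. The remaining ramification is supplied by putting fibres into the branch
curve. On each such fibre we have a choice of monodromy, which changes the
number of singular points but not the distance from Miyaoka's bound.

\vv
Convention: The base field is $\C$. Throughout, $p$ is $2$ or $3$, and
$G=\F_3^3$ or $\F_2^3$ accordingly is the vector space $\F_p^3$, with basis
$a,b,c$. The topological Euler number is denoted by $e$.

\section{Abelian covers with nodes or cusps}

Let $D=\sum D_i$ be a reduced curve on a smooth projective surface $W$. Attach
to each component a {\em label} $g_i\in G$, $g_i\neq0$. Assume that the labels
generate $G$ and that
\begin{equation}\label{cond}
\sum_i(D_i.\xi)\,g_i=0\qquad\mbox{for all }\xi\in H_2(W,\F_p).
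\end{equation}
There is an exact sequence
$$H_2(W,\F_p)\to\bigoplus_i\F_p\to H_1(W\setminus D,\F_p),$$
in which the $i$-th generator goes to a meridian of $D_i$. So some
homomorphism $\pi_1(W\setminus D)\to G$ sends these meridians to the labels.
It defines a connected normal projective $G$-cover $\pi:\bar X\to W$, branched
of order $p$ along $D$, with
\begin{equation}\label{can}
K_{\bar X}\equiv\pi^*(K_W+\Delta),\qquad \Delta:=\Big(1-\frac1p\Big)D.
\end{equation}

Suppose we blow up a point where $m$ smooth branches of $D$ meet. The
monodromy around the exceptional curve $E$ is the sum of their labels. If this
sum is not zero, $E$ belongs to the new branch curve and has the sum as its
label. The new divisor $K+\Delta$ then is the pull-back of the old one minus
$\lambda E$, where
\begin{equation}\label{lambda}
\lambda=(m-1)\Big(1-\frac1p\Big)-1.
\end{equation}

By a {\em crossing} we mean an ordinary double point of $D$. It is called
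{\em equal} if the two branches have the same label.

\vv
{\bf Lemma 1.} {\em The surface $\bar X$ has

i) $p^2$ smooth points over a smooth point of $D$,

ii) $p$ smooth points over a crossing with linearly independent labels,

iii) $p^2$ double points $A_{p-1}$ over an equal crossing,

iv) for $p=2$, two nodes over a point where two smooth branches with different
labels are simply tangent.}

Proof. If the labels at the point span a subgroup $G_0$, the cover there
splits into $|G/G_0|$ isomorphic pieces. In suitable coordinates $x,y$ on $W$
such a piece is given by
$$z^p=x;\qquad z^p=x,\ w^p=y;\qquad z^p=xy;\qquad z^2=x,\ w^2=x-y^2$$
in the four cases. The last one is the node $z^2-w^2=y^2$. \qed

\section{The branch curve}

Put $k=4$ if $p=2$, and $k=3$ if $p=3$. Let $\zeta$ be a primitive $k$-th root
of unity and $\mu_k\subset\P_1$ the set of its powers. Our base curve will have
genus $h=0$ or $1$. We fix an integer $n\geq2$ such that
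$$n\mbox{ is even if }p=2,\qquad n\equiv1-h\ \mbox{mod }3\ \mbox{ if }p=3.$$

{\bf Lemma 2.} {\em There are a smooth curve $\Gamma$ of genus $h$ and a map
$\varphi:\Gamma\to\P_1$ of degree $n$, with simple zeros and poles, such that
$\varphi^{-1}(\mu_k)$ consists of $2p(1-h)$ simple points and of $r$ points of
multiplicity $p$. Here}
$$r=2n-2(1-h)\ \mbox{ for }p=2,\qquad r=n-2(1-h)\ \mbox{ for }p=3.$$

Proof. For $h=1$ compose the function $u$ on the elliptic curve $v^p=u^k-1$
with an isogeny of degree $n/p$.

For $h=0$ we use Riemann's existence theorem. If $p=2$, put
$$\sigma=(1\,2)(3\,4)\cdots(n-1\ n),\qquad\tau=(2\,3)(4\,5)\cdots(n-2\ n-1),$$
and prescribe the monodromy $\sigma,\sigma,\tau,\tau$ at the four points of
$\mu_4$. If $p=3$ and $n=3m+1$, put
$$\sigma=(1\,2\,3)\cdots(3m-2\ \,3m-1\ \,3m),\qquad
\tau=(2\,3\,4)\cdots(3m-1\ \,3m\ \,3m+1).$$
Applying first $\sigma$ and then $\tau$ gives
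$\rho\cdot(1\,3)(3m-1\ \,3m+1)$, where $\rho$ is the product of the $m-1$
cycles $(3l-1\ \,3l+1\ \,3l+3)$, $l=1,...,m-1$. Prescribe
$\sigma,\tau,\rho^{-1}$ at the points of $\mu_3$, and the two transpositions at
two further points different from $0,\infty$.

In both cases the product of the permutations is trivial, they generate a
transitive group, and the total ramification is $2n-2$. So $\Gamma$ is
rational. The numbers of points are read off from the cycles. \qed

\vv
On the ruled surface $\Gamma\times\P_1\to\Gamma$, with coordinates $(s,x)$,
consider the sections
$$A_j:\ x=\zeta^j,\qquad B_j:\ x=\zeta^j\varphi(s),\qquad j=1,...,k.$$
For $p=2$ we add the sections $C_0:x=0$ and $C_\infty:x=\infty$. From now on
`section' means one of these curves. We label them as follows:
$$\begin{array}{l|ccccc}
p=2& \mbox{all }A_j&B_1,B_2,B_3&B_4&C_0&C_\infty\\ \hline
\mbox{label}&a&b&c&a+c&a+b
\end{array}$$
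$$\begin{array}{l|cccc}
p=3&\mbox{all }A_j&B_1&B_2&B_3\\ \hline
\mbox{label}&a&b&c&-b-c
\end{array}$$
The branch curve consists of the sections and of finitely many fibres $F_s$,
with labels $g_s$.

Let $F$ be the class of a fibre and $H$ the class of a curve
$\Gamma\times\{x\}$. Then $B_j\equiv H+nF$, and the other sections have class
$H$. The labels of the sections add up to zero, which is (\ref{cond}) for
$\xi=F$. The sum of the labels of the $B_j$ is killed by $n$. So (\ref{cond})
for $\xi=H$ is the condition
\begin{equation}\label{sum}
\sum_s g_s=0.
\end{equation}

We now describe the special fibres, their possible labels, and some blow-ups.
The surface obtained by all these blow-ups is our surface $W$. Proper
transforms keep their names.

\vv
{\em Type 1.} If $\varphi(s)\notin\mu_k\cup\{0,\infty\}$, the sections meet
$F_s$ in distinct points. We put $2p(1-h)$ such fibres into the branch curve.
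Each gets the label $a$, $b$ or $c$, or a label which is not a multiple of the
label of any section. A label of the last kind is called {\em free}.

\vv
{\em Type 2.} If $s$ is a simple point of $\varphi^{-1}(\mu_k)$, each $B_j$
crosses one $A_l$ on $F_s$, and their labels are independent. These
$2p(1-h)$ fibres are not in the branch curve.

\vv
{\em Type 3.} If $s$ is one of the $r$ multiple points of
$\varphi^{-1}(\mu_k)$, each $B_j$ meets one $A_l$ on $F_s$ with intersection
multiplicity $p$.

For $p=2$ the fibre is not in the branch curve, and we do not blow up. By
lemma 1 there are eight nodes over it.

For $p=3$ the fibre gets the label $g=a$ or $g=b$. We separate each of the
three pairs $A_l,B_j$ by three blow-ups. This produces a chain
$F_s,E_1,E_2,E_3$ with $E_1^2=E_2^2=-2$ and $E_3^2=-1$, and both sections
cross $E_3$. Let $v\in\{a+b,\,a+c,\,a-b-c\}$ be the sum of their labels. It is
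independent of $g$, and the labels along the chain are
$$g,\quad g+v,\quad g+2v,\quad g.$$
So $\bar X$ is smooth over $E_1\cup E_2$. The preimage of $E_1$ has
$|G/\langle g,v\rangle|=3$ disjoint components. Each is a triple cover of $E_1$
branched in two points, hence rational. If $R$ is one of them, then
$$9\cdot3\cdot R^2=(\pi^*E_1)^2=27\cdot(-2),$$
so $R^2=-2$. The same holds for $E_2$, and the components meet in pairs in the
three points over $E_1\cap E_2$. Thus the three chains give nine disjoint
configurations of type $A_2$ in the smooth part of $\bar X$.

\vv
{\em Type 4.} Let $s$ be one of the $2n$ zeros and poles of $\varphi$. All
$B_j$ pass through the point $(s,0)$, resp.\ $(s,\infty)$, and for $p=2$ so
does $C_0$, resp.\ $C_\infty$. These sections and $F_s$ have distinct tangents
there. We give the fibre a label $g$ from the table below and blow up the point
once. The exceptional curve $E$ has the label $g$ if $p=3$. If $p=2$, its label
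is $g+a+b$ over a zero and $g+a+c$ over a pole.

\vv
The table lists the labels which we allow, and the number of equal crossings
in the corresponding fibre of $W$.
$$\begin{array}{c|l|c|c|c|l}
p&\mbox{type}&\mbox{label of }F_s&\mbox{label of }E&\mbox{number}&
\mbox{equal crossings}\\ \hline
2&4,\mbox{ zero}&a&b&7&F_s\cap A_j;\ E\cap B_1,B_2,B_3\\
 &             &a+b+c&c&1&E\cap B_4\\
 &4,\mbox{ pole}&a&c&5&F_s\cap A_j;\ E\cap B_4\\
 &             &b+c&a+b&1&E\cap C_\infty\\
 &1&a,\,b,\,c,\mbox{ free}& &4,\,3,\,1,\,0&\\ \hline
3&4&a&a&4&F_s\cap A_j;\ F_s\cap E\\
 & &b&b&2&E\cap B_1;\ F_s\cap E\\
 &3&a& &3&E_3\cap A_j\\
 & &b& &1&E_3\cap B_1\\
 &1&a,\,b,\,c,\mbox{ free}& &3,\,1,\,1,\,0&
\end{array}$$
At all other crossings the two labels are independent. So lemma 1 describes
$\bar X$ everywhere. Let $X$ be its minimal desingularisation, and $J$ the
total number of equal crossings. We have found on $X$
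\begin{equation}\label{nu}
\nu=8r+4J\quad(p=2),\qquad\qquad\nu=9r+9J\quad(p=3)
\end{equation}
disjoint configurations of type $A_{p-1}$.

\section{The invariants of the cover}

In this section the labels of the fibres are chosen from the table in any way
satisfying (\ref{sum}).

\vv
{\bf Lemma 3.} {\em The surface $X$ is minimal of general type, with}
$$K_X^2=108n\quad(p=2),\qquad\qquad K_X^2=351n+126(1-h)\quad(p=3).$$

Proof. Let $T$ be the number of fibres in the branch curve. It is $2n+4(1-h)$
for $p=2$, and $3n+4(1-h)$ for $p=3$. On $\Gamma\times\P_1$ we have
$K+\Delta\equiv\delta H+NF$ with $N=2h-2+2n+(1-\frac1p)T$. Explicitly,
$$\delta=3,\ N=3n\quad(p=2),\qquad\qquad
\delta=2,\ N=4n+\tfrac23(1-h)\quad(p=3).$$
By (\ref{lambda}), the blow-up in a fibre of type 4 has $\lambda=\frac32$ for
$p=2$, and $\lambda=1$ for $p=3$. For $p=3$ each of the nine blow-ups in a
fibre of type 3 has $\lambda=\frac13$. Since $\bar X$ has only rational double
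points, (\ref{can}) shows that $K_X$ is the pull-back of $K_W+\Delta$. So
$K_X^2=p^3(2\delta N-\sum\lambda^2)$, which is
$$8\Big(18n-2n\cdot\frac94\Big),\quad\mbox{resp.}\quad27\,(4N-2n-r).$$
These are the values stated.

It remains to see that $K_W+\Delta$ is nef. This divisor is $\delta H+NF$
minus the following corrections: $\lambda E$ for each fibre of type 4 and, if
$p=3$, the divisor $\frac13(E_1+2E_2+3E_3)$ for each chain in a fibre of type
3. The correction in a fibre of type 4 is at most $\lambda$ times that whole
fibre. The sum of the corrections in a fibre of type 3 is at most that whole
fibre. Altogether this uses at most $3n\leq N$ fibres. Hence $K_W+\Delta$ is
numerically equivalent to $\delta H$ plus an effective $\Q$-divisor contained
in fibres. So it is non-negative on all curves not contained in a fibre.

On an irreducible fibre its degree is $\delta$. In a fibre of type 4 its
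degrees on $F_s,E$ are $\delta-\lambda,\lambda$. For $p=3$, in a fibre of type
3 its degrees on $F_s,E_1,E_2,E_3$ are $1,0,0,\frac13$. \qed

\vv
Now put
$$e^\circ:=e(X)-\Big(p-\frac1p\Big)\nu.$$

{\bf Lemma 4.} {\em The number $e^\circ$ does not depend on the labels. It is}
$$e^\circ=36n+24(1-h)\quad(p=2),\qquad\qquad e^\circ=117n+246(1-h)\quad(p=3).$$

Proof. A configuration of type $A_{p-1}$ has Euler number $p$, so it
contributes $1/p$ to $e^\circ$. By lemma 1 we may therefore compute $e^\circ$
as a weighted Euler number of $W$. Points outside the branch curve have weight
$p^3$, and its smooth points have weight $p^2$. A crossing has weight $p$,
{\em whether it is equal or not}. For $p=2$ a point of tangency has weight $1$.
For $p=3$ we still have to subtract $9\cdot\frac83=24$ for each fibre of type
3, because of the nine configurations over its chains.

We count fibre by fibre. A rational curve with $m$ points removed has Euler
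number $2-m$. The contributions are
$$\begin{array}{l|l|l}
\mbox{fibre}&p=2&p=3\\ \hline
\mbox{general}&8(-8)+10\cdot4=-24&27(-4)+6\cdot9=-54\\
\mbox{type 1}&4(-8)+10\cdot2=-12&9(-4)+6\cdot3=-18\\
\mbox{type 2}&8(-4)+2\cdot4+4\cdot2=-16&27(-1)+3\cdot3=-18\\
\mbox{type 3}&8(-4)+2\cdot4+4\cdot1=-20&4\cdot9(-1)+15\cdot3-24=-15\\
\mbox{type 4}&2\cdot4(-4)+11\cdot2=-10&2\cdot9(-2)+7\cdot3=-15
\end{array}$$
Multiply the first row by $e(\Gamma)=2(1-h)$ and add the excess of each special
fibre over the general one. This gives
\begin{align*}
e^\circ&=(1-h)(-48+4\cdot12+4\cdot8)+4r+14\cdot2n&&(p=2),\\
e^\circ&=(1-h)(-108+6\cdot36+6\cdot36)+39r+39\cdot2n&&(p=3).
\end{align*}
It remains to insert the value of $r$. \qed

\vv
By Noether's formula and the definition of $M_p$,
$$12\chi=K_X^2+e^\circ+\Big(p-\frac1p\Big)\nu,\qquad
\Big(p-\frac1p\Big)(M_p-\nu)=e^\circ-\frac13K_X^2.$$
Together with (\ref{nu}) and the two lemmas this yields
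\begin{equation}\label{inv}
\begin{array}{cc|c|c|c}
p&h&K_X^2&\chi&M_p-\nu\\ \hline
2&1&108n&14n+J/2&0\\
2&0&108n&14n+J/2&16\\
3&1&351n&41n+2J&0\\
3&0&351n+126&41n+27+2J&153/2
\end{array}
\end{equation}

\section{The fundamental group}

{\bf Lemma 5.} {\em Let $h=0$. Assume that each of the labels $a,b,c$ occurs on
a fibre of type 1, and that at most one fibre of type 1 has a free label. For
$p=2$ assume also that the fibre over some zero of $\varphi$ has the label $a$.
Then $X$ is simply connected.}

\vv
Proof. Resolving rational double points does not change the fundamental group,
so we may work on $\bar X$. Let $Z$ be a general fibre of
$f:\bar X\to\Gamma=\P_1$. It is connected, because the labels of the sections
generate $G$.

\vv
{\em Claim 1. The map $\pi_1(Z)\to\pi_1(\bar X)$ is surjective.}

First we show that $f$ admits a local right inverse near each $s\in\Gamma$,
with one possible exception. If $F_s$ is not in the branch curve, this is
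clear, since $\pi$ is unramified over its general point. Otherwise, unless
$F_s$ is of type 1 with a free label, the table shows an equal crossing of a
section with a component of the fibre. There we take as coordinates on $W$ a
local parameter $t$ on $\Gamma$ and an equation $y$ of the section. A piece of
$\bar X$ is given by $z^p=ty$, and $z=t,\ y=t^{p-1}$ is a right inverse.

The rest is a standard argument, cf.\ [No, lemma 1.5]. Outside a finite set
$\Sigma\subset\P_1$ the map $f$ is a fibre bundle. The fundamental group of
this bundle maps onto $\pi_1(\bar X)$. It is generated by $\pi_1(Z)$ and by
arbitrary lifts of loops around all points of $\Sigma$ but one. We omit the
exceptional point. For the other points we choose lifts conjugate to small
loops in the images of the right inverses. They are trivial in $\bar X$, and
the claim follows.

\vv
Let $Y$ be the universal cover of $\bar X$, and $\Pi$ the group of all lifts to
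$Y$ of elements of $G$. There is an exact sequence
$$1\to\pi_1(\bar X)\to\Pi\to G\to1.$$
Over $W\setminus D$ the map $Y\to W$ is an unramified Galois cover, with a
monodromy $\theta:\pi_1(W\setminus D)\to\Pi$. By claim 1 the preimage of $Z$ in
$Y$ is connected. So $\Pi$ is generated by the images of meridians of the
sections, taken within any one general fibre. We choose these meridians such
that their product is trivial.

Let $U$ be a ball around a point of $W$, so small that $Y\to\bar X$ is trivial
over $\pi^{-1}(U)$. Then $\theta(\pi_1(U\setminus D))$ injects into $G$. This
has two consequences. Each meridian has order $p$ in $\Pi$. And at an equal
crossing the two local meridians have the same image in $\Pi$.

\vv
{\em Claim 2. For $g=a,b,c$ there is a central element $\gamma_g\in\Pi$, which
is the image of each meridian of each section with label $g$.}

Take a fibre $F_s$ of type 1 with label $g$. Over a small disc around $s$ the
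sections are disjoint. So there the complement of $D$ is topologically the
product of a punctured disc and a punctured general fibre. Hence a meridian of
$F_s$ commutes with the fundamental group of this punctured fibre, which maps
onto $\Pi$. Its image $\gamma_g$ therefore is central. Each section with label
$g$ has an equal crossing with $F_s$. Since all meridians of an irreducible
curve are conjugate, the claim follows.

\vv
The subgroup $\Pi_0$ generated by $\gamma_a,\gamma_b,\gamma_c$ is central, of
order at most $p^3$. It suffices to show $\Pi=\Pi_0$.

For $p=3$ the only section not covered by claim 2 is $B_3$. Its meridian is
determined by the others, so we are done.

For $p=2$ take a zero $s$ of $\varphi$ with $g_s=a$. The curve $F_s$ has an
equal crossing with $A_1$, and the exceptional curve $E$ has one with $B_1$. So
their meridians map to $\gamma_a$ and $\gamma_b$. Now the meridian of $E$ is a
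product of meridians of the six curves $F_s,B_1,...,B_4,C_0$ through the point
blown up, one for each curve. Five of these lie in $\Pi_0$, hence so does the
meridian of $C_0$. The meridian of the last section $C_\infty$ is determined by
the others. \qed

\section{The choice of the labels}

We have to choose the labels of the fibres such that (\ref{sum}) holds and
$\chi$ takes a given value.

\vv
{\em Nodes.} Let $p=2$. Give the label $a$ to $i$ of the $n$ fibres over zeros,
and to $i'$ of the $n$ fibres over poles, with $i'$ even. The other fibres of
type 4 get the second label allowed by the table. Since $n$ is even, these $2n$
labels add up to $i(b+c)$. Their fibres contain $2n+6i+4i'$ equal crossings.

\vv
Proof of theorem 2a). Take $h=1$ and $n=K^2/108$. For even $i$ condition
(\ref{sum}) holds, and by (\ref{inv}) the surface $X$ has
$\chi({\cal O}_X)=15n+3i+2i'$ and $\nu=M_2$. By assumption $w:=\chi-15n$ is
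even, with $4\leq w\leq5n-4$. We have to write it as $3i+2i'$.

Let $i$ be the largest even number with $0\leq i\leq n$, $3i\leq w$ and
$3i\equiv w$ mod $4$. It exists, since $i=0$ or $i=2$ has these properties. If
$i+4\leq n$, then $w-3i\leq8\leq2n$. Otherwise $i\geq n-2$ and
$w-3i\leq2n+2$. As $w-3i$ and $2n$ are multiples of $4$, again $w-3i\leq2n$. So
$i'=(w-3i)/2$ is even and lies between $0$ and $n$. \qed

\vv
{\bf Lemma 6.} {\em Let $n\geq4$ be even and $15n+16\leq\chi\leq20n-5$. There
is a simply connected minimal surface of general type with this $\chi$, with
$K^2=108n$, and with $M_2-16$ disjoint $(-2)$-curves.}

Proof. Take $h=0$ and $i\geq1$. Give the four fibres of type 1 the labels
$$a,\ b,\ c,\ a+b+c\quad\mbox{if $i$ is even},\qquad\qquad
a,\ b,\ c,\ a\quad\mbox{if $i$ is odd}.$$
Then (\ref{sum}) holds and lemma 5 applies. These four fibres contain $8$,
resp.\ $12$, equal crossings. So by (\ref{inv})
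$$\chi({\cal O}_X)=15n+4+\psi(i)+2i',$$
where $\psi(i)=3i$ for even $i$, and $\psi(i)=3i+2$ for odd $i$. The values
$\psi(1),...,\psi(4)=5,6,11,12$ represent all classes modulo $4$, and
$\psi(i+4)=\psi(i)+12$.

Put $w=\chi-15n-4$, so that $12\leq w\leq5n-9$. Let $i$ be the largest number
with $1\leq i\leq n$, $\psi(i)\leq w$ and $\psi(i)\equiv w$ mod $4$. If
$i+4\leq n$, then $w-\psi(i)\leq8\leq2n$. Otherwise $\psi(i)\geq3n-9$, and again
$w-\psi(i)\leq2n$. So we may take $i'=(w-\psi(i))/2$. \qed

\vv
Proof of theorem 1a). The assumption implies $\chi\geq200$. Let $n$ be the
smallest even number with $108n\geq K^2+27$. Then $108n<K^2+243$, and
$$20n-5\geq\frac5{27}K^2\geq\chi,\qquad 15n+16<\frac5{36}K^2+50\leq\chi.$$
Take the surface from lemma 6 and blow up $108n-K^2$ points outside the
$(-2)$-curves. This preserves $\chi$ and the fundamental group, and it raises
$M_2$ by less than $\frac89\cdot243=216$. \qed

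\vv
{\em Cusps.} Let $p=3$. Give the label $a$ to $i$ of the $2n+r$ fibres of types
3 and 4, and the label $b$ to the others. These fibres then contain $4n+r+2i$
equal crossings.

\vv
Proof of theorem 2b). Take $h=1$ and $n=K^2/351$, a multiple of $12$. Here
$r=n$. Condition (\ref{sum}) holds if $3\,|\,i$. By (\ref{inv}) we then have
$\chi({\cal O}_X)=51n+4i$ and $\nu=M_3$. As $i$ runs through
$0,3,...,3n$, we obtain all multiples of $12$ from $51n=\frac{17}{117}K^2$ to
$63n=\frac7{39}K^2$. \qed

\vv
{\bf Lemma 7.} {\em Let $n\geq4$ with $n\equiv1$ mod $3$, and let
$0\leq i\leq3n-2$. There is a simply connected minimal surface of general type
with
$$K^2=351n+126,\qquad\chi=51n+41+4i,$$
which carries $M_3-\frac{153}2$ disjoint configurations of type $A_2$.}

Proof. Take $h=0$, so that $r=n-2$. Give five of the fibres of type 1 the
labels $a,a,b,b,c$. Then (\ref{sum}) holds if the sixth one gets the label
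$$a-c,\qquad b-c,\qquad-a-b-c\qquad\mbox{for }i\equiv0,\,1,\,2\mbox{ mod }3.$$
These three labels are free, and lemma 5 applies. We have $J=5n+7+2i$, and the
invariants follow from (\ref{inv}). \qed

\vv
Proof of theorem 1b). The assumption implies $\chi>3000$. The conditions
$n\equiv1$ mod $3$ and $51n+41\equiv\chi$ mod $4$ define one residue class
modulo $12$. Let $n$ be the smallest number in this class with $351n\geq K^2$.
Then $351n<K^2+4212$, and
$$63n\geq\frac7{39}K^2\geq\chi,\qquad51n+41<\frac{17}{117}K^2+653<\chi.$$
So $\chi=51n+41+4i$ with $0\leq i\leq3n-2$. Take the surface from lemma 7 and
blow up $351n+126-K^2<4338$ points outside the configurations. This raises
$M_3$ by less than $2169$. \qed

\section{Surfaces with the invariants of a hypersurface}

A smooth surface $S_d\subset\P_3$ has
$$K^2=d(d-4)^2,\qquad\chi=\frac16d(d^2-6d+11).$$
From this one finds
\begin{align*}
10K^2-54\chi&=d(d^2-26d+61),\\
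14K^2-78\chi&=d(d^2-34d+81),\\
6\chi-K^2&=d(2d-5).
\end{align*}
Let $d\geq32$. The first expression then exceeds $216$ and the second one is
positive. So all lower bounds for $K^2$ in theorems 1 and 2 hold. Moreover
$\chi\geq4496$ and $6\chi-K^2\geq1888$. Therefore
$$\frac{36}5\chi-K^2>\frac65\chi>360,\qquad
\frac{117}{17}\chi-K^2\geq\frac{15}{17}\chi+1888>4500,$$
and the upper bounds hold too. The congruences of theorem 2a) are satisfied if
$108\,|\,d$, and those of theorem 2b) if $8424\,|\,d$.

The Hodge numbers of a simply connected surface are determined by $K^2$ and
$\chi$. For odd $d$ the number $K^2$ is odd. So the intersection forms of $S_d$
and of the surfaces from theorem 1 are odd and indefinite, of the same rank and
signature. They are then isomorphic, and the surfaces are homeomorphic by
Freedman's theorem [F]. This proves the corollary.

\vv
Take for example $d=101$, where $K^2=950309$ and $\chi=161701$. Miyaoka's bound
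allows $448888$ nodes. Lemma 6 with $n=8800$, followed by $91$ blow-ups, gives
a surface homeomorphic to $S_{101}$ with $448792$ disjoint $(-2)$-curves.

\section{References}

\noindent
[B] Barth, W.: $K3$ surfaces with nine cusps. Geom. Dedicata 72, 171-178 (1998)

\noindent
[BR] Barth, W., Rams, S.: Cusps and codes. Math. Nachr. 280, 50-59 (2007)

\noindent
[BHH] Barthel, G., Hirzebruch, F., H\"ofer, T.: Geradenkonfigurationen und
Algebraische Fl\"achen. Vieweg (1987)

\noindent
[Be] Beauville, A.: Sur le nombre maximum de points doubles d'une surface dans
$\P^3$ ($\mu(5)=31$). G\'eom\'etrie alg\'ebrique, Angers 1979, 207-215,
Sijthoff \& Noordhoff (1980)

\noindent
[BoR] Borisov, L., Rito, C.: Quintic surfaces with 18 cusps. arXiv:2608.12305

\noindent
[BRR] Borisov, L., Rito, C., Roulleau, X.: Non-existence of quintic surfaces
with 20 cusps and of canonical maps of degree 9 in Beauville's second case.
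arXiv:2611.37911

\noindent
[C] Chmutov, S.V.: Examples of projective surfaces with many singularities.
J. Algebraic Geom. 1, 191-196 (1992)

\noindent
[DM] Deligne, P., Mostow, G.D.: Monodromy of hypergeometric functions and
non-lattice integral monodromy. Publ. Math. IHES 63, 5-89 (1986)

\noindent
[F] Freedman, M.H.: The topology of four-dimensional manifolds. J. Differential
Geom. 17, 357-453 (1982)

\noindent
[JR] Jaffe, D.B., Ruberman, D.: A sextic surface cannot have 66 nodes.
J. Algebraic Geom. 6, 151-168 (1997)

\noindent
[K] Keum, J.: Quotients of fake projective planes. Geom. Topol. 12, 2497-2515
(2008)

\noindent
[La] Labs, O.: Dessins d'enfants and hypersurfaces with many
$A_j$-singularities. J. London Math. Soc. 74, 607-622 (2006)

\noindent
[L] Langer, A.: Logarithmic orbifold Euler numbers of surfaces with
applications. Proc. London Math. Soc. 86, 358-396 (2003)

\noindent
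[LX] L\"u, X., Xu, W.-Y.: Orbifold Chern slopes of surfaces with negative
second Segre number and big cotangent bundle. arXiv:2611.26152

\noindent
[M] Miyaoka, Y.: The maximal number of quotient singularities on surfaces with
given numerical invariants. Math. Ann. 268, 159-171 (1984)

\noindent
[N] Nikulin, V.V.: On Kummer surfaces. Math. USSR Izv. 9, 261-275 (1975)

\noindent
[No] Nori, M.V.: Zariski's conjecture and related problems. Ann. Sci. ENS 16,
305-344 (1983)

\noindent
[P] Pardini, R.: Abelian covers of algebraic varieties. J. reine angew. Math.
417, 191-213 (1991)

\noindent
[RU] Roulleau, X., Urz\'ua, G.: Chern slopes of simply connected complex
surfaces of general type are dense in $[2,3]$. Ann. of Math. 182, 287-306
(2015)

\noindent
[S] Sommese, A.J.: On the density of ratios of Chern numbers of algebraic
surfaces. Math. Ann. 268, 207-221 (1984)

\end{document}
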